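\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{Sharp $L^p$-improving regions for maximal operators along plane curves of finite type with arbitrary dilation sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} For every set $E\subset[1,2]$ we determine, up to its boundary, the $L^p\to L^q$ region of the maximal operator along the curve $(x,x^d\phi(x)+c)$ with dilations $(t^{a_1},t^{a_2})$, $t\in E$. The region is expressed by the Legendre--Assouad function of $E$. It contains the regions found by Li and Wang, and it is in general larger. The case of the circle answers a question of Roos and Seeger in the plane.

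\section{Introduction}

The $L^p$-improving behaviour of a maximal average depends on both the curve and the set of dilations. The model is the circular maximal operator
\[
\mathcal M_Ef(y)=\sup_{t\in E}\Bigl|\int_{\mathbb S^1}f(y-tx)\,d\sigma(x)\Bigr|,\qquad \emptyset\ne E\subset[1,2].
\]
The \emph{type set} of an operator consists of the points $(1/p,1/q)$ for which it is bounded from $L^p$ to $L^q$. Let $\beta$ and $\gamma$ be the upper Minkowski dimension and the Assouad dimension of $E$. The known results on the type set of $\mathcal M_E$ fall into three cases.

\noindent\textbf{Case (1)} $E=[1,2]$. Bourgain \cite{B} proved $L^p$ boundedness for $p>2$. By Schlag \cite{S}, the closure of the type set is the triangle with vertices $(0,0)$, $(\frac12,\frac12)$, $(\frac25,\frac15)$. See also Schlag--Sogge \cite{SS} and Lee \cite{L}.

\noindent\textbf{Case (2)} $\beta$ and $\gamma$ are given. Seeger--Wainger--Wright \cite{SWW} treated $p=q$. Anderson--Hughes--Roos--Seeger \cite{AHRS} and Roos--Seeger \cite{RS} showed that the type set contains the interior of the quadrangle with vertices
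\[
(0,0),\quad \bigl(\tfrac1{1+\beta},\tfrac1{1+\beta}\bigr),\quad \bigl(\tfrac{2-\beta}{3-\beta},\tfrac1{3-\beta}\bigr),\quad \bigl(\tfrac2{3+2\gamma},\tfrac1{3+2\gamma}\bigr).
\]
This is sharp for Assouad regular sets. Endpoint bounds were obtained in \cite{AHRS} and by Lee--Roncal--Zhang--Zhao \cite{LRZZ}.

\noindent\textbf{Case (3)} $E$ is arbitrary. Roos and Seeger \cite{RS} described the convex sets that occur as closures of type sets, and asked which of them belongs to a given $E$; see also \cite[Problem 5.1]{RS2}. The part of the answer with $p\le2$ follows from the $L^2\to L^q$ estimates of Beltran--Roos--Rutar--Seeger \cite[Theorem 1.5]{BRRS}. To our knowledge the full problem has remained open in the plane.

For curves of finite type, the $L^p$ theory goes back to Iosevich \cite{I}. Case (1) was studied by Li--Wang--Zhai \cite{LWZ}, and Case (2) by Li--Wang \cite{LW}. Here we settle Case (3) for these curves and for the circle.

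We need some notation. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$. The \emph{Legendre--Assouad function} of $E$, introduced in \cite{BRS} and studied in \cite{BRRS}, is
\[
\nu(b)=\limsup_{\delta\to0}\frac{\log\bigl(\sup_{\delta\le|I|\le1}|I|^{-b}N(E\cap I,\delta)\bigr)}{\log(1/\delta)},\qquad b\in\R,
\]
where $I$ runs over intervals. Let $d\ge2$ be an integer, $c\in\R$ and $a_1,a_2>0$. Let $\phi$ be smooth and real near the origin, with $\phi(0)\neq0$. We consider
\[
M_Ef(y)=\sup_{t\in E}\Bigl|\int_\R f\bigl(y_1-t^{a_1}x,\;y_2-t^{a_2}(x^d\phi(x)+c)\bigr)\eta(x)\,dx\Bigr|,
\]
where $\eta\ge0$ is smooth, $\eta(0)>0$, and the support of $\eta$ is sufficiently small. If $da_1=a_2$ we assume, as in \cite{LW}, that $\phi-\phi(0)$ vanishes at the origin to a finite order $m\ge1$. Put
\[
l=\begin{cases}d,& da_1\ne a_2,\\ d+m,& da_1=a_2.\end{cases}
\]
Translation invariance forces $q\ge p$. For $1\le p\le q<\infty$ we write
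\[
r=\frac qp,\qquad
\alpha=\begin{cases}\dfrac{q-r-1}{2},& c=0,\\[2mm]
\min\Bigl\{\dfrac{q-r-d+1}{d},\dfrac{q-r-d+1}{l}\Bigr\},& c\ne0.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $E\subset[1,2]$ be any nonempty set and let $1\le p\le q<\infty$.

\textbf{(i)} $M_E$ is bounded from $L^p(\R^2)$ to $L^q(\R^2)$ if
\begin{align}
\beta&<q+1-2r,\label{c1}\\
(d+1)(r-1)&<q,\label{c2}\\
\nu(\alpha)&<\alpha+2-r.\label{c3}
\end{align}

\textbf{(ii)} $M_E$ is unbounded if one of these inequalities holds with $>$ in place of $<$.
\end{theorem}

After division by $q$, each condition says that a convex function of $(1/p,1/q)$ is negative. For \eqref{c3} this is because $\nu(b)-b$ is convex and nonincreasing. All three conditions hold when $p=q$ is large. Hence their non-strict forms describe the closure of the type set. We do not decide the cases of equality.

\begin{remark}
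For $\gamma>0$, convexity gives
\[
\nu(b)\le\max\{\beta,\ \beta+(1-\beta/\gamma)b,\ b\}.
\]
Inserting this majorant in \eqref{c3} gives the regions $\Delta$ and $\widetilde\Delta$ of the two main theorems of \cite{LW}, which were shown there to be sharp for certain special sets. In general they are not sharp. For instance, when $c\neq0$ the boundary of the type set contains the arc
\[
r=b+2-\nu(b),\qquad q=r+d-1+lb,\qquad 0\le b\le1,
\]
so the type set determines $\nu$. By \cite[Theorem 1.2]{BRRS}, $\nu$ may be strictly convex on $[0,1]$, and then this arc is curved.
\end{remark}

\begin{remark}
The case $c\neq0$, $da_1=a_2$ is not treated in \cite{LW}. It is the only case in which the region depends on $m$. For $E=[1,2]$ the conditions then read $q<2p$ and $\frac{d+m+1}{p}<1+\frac{m+1}{q}$.
\end{remark}

After a rotation, a short arc of the circle has the above form with $d=2$, $c=-1$ and $a_1=a_2=1$. In this case \eqref{c3} implies \eqref{c2}, and we obtain the answer in Case (3).

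\begin{corollary}\label{circle}
For every nonempty $E\subset[1,2]$, the closure of the type set of $\mathcal M_E$ consists of $(0,0)$ and the points with $1\le p\le q<\infty$ such that
\[
\frac2p\le1+\frac{1-\beta}q,\qquad
\frac32\Bigl(\frac1p-\frac1q\Bigr)+\frac1q\,\nu\Bigl(\frac q2\Bigl(1-\frac1p-\frac1q\Bigr)\Bigr)\le\frac12 .
\]
\end{corollary}

This is the region predicted by the fractal local smoothing conjecture \cite[Conjecture 1.6]{BRRS}. We also prove the planar case of that conjecture when $\frac3p-\frac1q\ge1$. Let $P_j$, $j\ge0$, be the Littlewood--Paley projections, and let $E_j$ be a maximal $2^{-j}$-separated subset of $E$.

\begin{theorem}\label{wave}
Let $1<p\le q<\infty$, $q>p'$ and $\frac3p-\frac1q\ge1$. For every $\epsilon>0$, $j\ge1$ and $f\in L^p(\R^2)$,
\[
\sum_{t\in E_j}\|e^{it\sqrt{-\Delta}}P_jf\|_q^q\lesssim_\epsilon
2^{j\left(\frac32(r-1)+\nu\left(\frac{q-r-1}2\right)+\epsilon\right)}\|f\|_p^q .
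\]
\end{theorem}

Both theorems rest on an estimate for $s$-dimensional sets of times, Proposition \ref{key} below. The critical line for such sets is $q=r+1+2s$. To handle all $E$ we must follow this line down to $q=2+3s$. The $TT^*$ method of \cite{AHRS,BRRS} reaches $q=2+4s$. The bilinear method of \cite{LRZZ} gives, for the wave propagator and without $\epsilon$-loss, the range $q>2+2s+\frac{2s}{1+2s}$. That range is larger than ours for $s>\frac12$, but it stops short of $2+3s$ for $s<\frac12$.

The new ingredient is Lemma \ref{broad}. At a point where a wave is large in several separated directions, we are free to choose which direction to use in the $TT^*$ argument. We choose the one that interacts least with the rest of the level set. The resulting loss is controlled by the fact that two transversal arcs meet in a set of bounded area. The count for three arcs, in the spirit of Kolasa--Wolff \cite{KW} and Schlag \cite{S}, supplies the decay needed when $\beta=1$.

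The other tools are known. We interpolate with $L^\infty$ and rescale as in \cite{L,LRZZ}, we use the broad--narrow induction of Bourgain--Guth \cite{BG}, and we decompose around the flat point as in \cite{I,LWZ,LW}. No restriction or local smoothing theorem is assumed.

\medskip
\noindent\textbf{Conventions}: $A\lesssim B$ means $A\le CB$, where $C$ may depend on the curve, on $E$ and on the exponents, but not on the scales. $A\sim B$ means $A\lesssim B\lesssim A$. Maximal inequalities are a priori estimates for continuous functions.

\section{Preliminaries}

It follows from the definition that $\nu$ is convex and nondecreasing, that $\nu(b)=\beta$ for $b\le0$, and that $b\le\nu(b)\le\max\{1,b\}$. For $b\ge0$ and $\epsilon>0$ we have
\begin{equation}\label{count}
N(E\cap I,\delta)\lesssim_\epsilon\delta^{-\nu(b)-\epsilon}|I|^b,\qquad 0<\delta\le1,\quad |I|\ge\delta .
\end{equation}

We first introduce a class of operators that is stable under rescaling. Fix $C_0\ge1$. An \emph{admissible family at scale $R\ge1$} is a finite family of operators
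\[
\widehat{T_nf}(\xi)=e^{i\xi_2h_n(\xi_1/\xi_2)}\,b_n(\xi_1/\xi_2,\xi_2)\,\hat f(\xi),
\]
together with real numbers $\tau_n$, with the following properties. Each $b_n$ is supported in $[-1,1]\times[\frac12,2]$, and $\|b_n\|_{C^{10}}\le1$. Each $h_n$ is smooth and real on $[-2,2]$, and for $2\le i\le10$,
\begin{align}
|h_n''|&\ge C_0^{-1}R,& |h_n^{(i)}|&\le C_0R,\label{A1}\\
|h_n''-h_{n'}''|&\ge C_0^{-1}|\tau_n-\tau_{n'}|,& |h_n^{(i)}-h_{n'}^{(i)}|&\le C_0|\tau_n-\tau_{n'}|.\label{A2}
\end{align}
For $0\le s\le1$ and $K\ge1$, the family is called \emph{$(s,K)$-sparse} if
\[
\#\{n:\tau_n\in I\}\le K|I|^s\quad\text{for all intervals $I$ with $|I|\ge1$.}
\]

\begin{lemma}\label{kernel}
Let $\rho\ge1$, and let $h$ satisfy \eqref{A1} with $\rho$ in place of $R$. Let $J\subset[-1,1]$ be a closed interval, and let $b$ be supported in $J\times[\frac12,2]$ with $\|b\|_{C^{10}}\lesssim1$. Put
\[
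\Phi_z(\omega)=z_1\omega+z_2+h(\omega),\qquad
\mathfrak m(z)=\begin{cases}\min_J\Phi_z,&h''>0,\\ \max_J\Phi_z,&h''<0.\end{cases}
\]
Then the kernel $\mathcal K$ of the multiplier $e^{i\xi_2h(\xi_1/\xi_2)}b(\xi_1/\xi_2,\xi_2)$ satisfies
\[
\|\mathcal K\|_1\lesssim\rho^{1/2},\qquad |\mathcal K(z)|\lesssim\rho^{-1/2}(1+|\mathfrak m(z)|)^{-4}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal K(z)=(2\pi)^{-2}\iint e^{i\xi_2\Phi_z(\omega)}b(\omega,\xi_2)\xi_2\,d\omega\,d\xi_2$. As in \cite{SSS}, take a maximal $\rho^{-1/2}$-separated set $\{\omega_\mu\}\subset J$ and a corresponding smooth partition of unity. In the $\mu$-th piece put $\omega=\omega_\mu+\rho^{-1/2}w$. Then
\[
\Phi_z(\omega)=\Phi_z(\omega_\mu)+\rho^{-1/2}\Phi_z'(\omega_\mu)w+e(w),
\]
where $e$ is independent of $z$ and bounded in $C^{10}$. Integration by parts in the variables $(\xi_2,\xi_2w)$ gives
\[
|\mathcal K(z)|\lesssim\rho^{-1/2}\sum_\mu\bigl(1+|\Phi_z(\omega_\mu)|+\rho^{-1/2}|\Phi_z'(\omega_\mu)|\bigr)^{-10}.
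\]
The affine map $z\mapsto(\Phi_z(\omega_\mu),\Phi_z'(\omega_\mu))$ preserves area, and there are $O(\rho^{1/2})$ terms. This proves the $L^1$ bound.

Since $|\Phi_z''|\ge\rho/C_0$, we have
\[
|\mathfrak m(z)|\le|\Phi_z(\omega_\mu)|+C_0\rho^{-1}|\Phi_z'(\omega_\mu)|^2 .
\]
So the $\mu$-th summand is $\lesssim(1+|\mathfrak m(z)|)^{-4}(1+\rho^{-1/2}|\Phi_z'(\omega_\mu)|)^{-2}$. The numbers $\rho^{-1/2}\Phi_z'(\omega_\mu)$ are $C_0^{-1}$-separated, and the pointwise bound follows.
\end{proof}

Thus $T_n$ has norm $O(R^{1/2})$ on $L^1$ and on $L^\infty$, norm $O(1)$ on $L^2$, and norm $O(R^{-1/2})$ from $L^1$ to $L^\infty$. By interpolation,
\begin{equation}\label{fixed}
\|T_n\|_{p\to q}^q\lesssim R^{\max\{q/2-r,\;1-q/2\}},\qquad 1\le p\le q<\infty .
\end{equation}
The next result is proved in Section \ref{seckey}. It says that, in a certain range, a whole sparse family obeys the same bound as one operator.

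\begin{proposition}\label{key}
Let $0\le s\le1$ and $1<p\le q<\infty$, and suppose that
\begin{equation}\label{range}
q>r+1+2s,\qquad r\ge1+\min\{s,\tfrac45\}.
\end{equation}
Then every $(s,K)$-sparse admissible family at scale $R$ satisfies
\[
\sum_n\|T_nf\|_q^q\lesssim KR^{q/2-r}\|f\|_p^q .
\]
The implied constant depends only on $C_0,s,p,q$.
\end{proposition}

We now turn to the curve. Put $\theta=a_2-da_1$. After the substitution $x\to t^{-a_1}x$, the average at time $t$ is taken over the graph of
\[
\Gamma_t(x)=t^\theta x^d\phi(t^{-a_1}x)+ct^{a_2},
\]
with density $t^{-a_1}\eta(t^{-a_1}x)$. Differentiating, in the cases $\theta\ne0$ and $\theta=0$ separately, we find
\begin{equation}\label{dt}
\partial_t\Gamma_t(x)=ca_2t^{a_2-1}+x^lQ(t,x),\qquad Q\text{ smooth},\quad Q(t,0)\neq0 .
\end{equation}

For upper bounds we may take $f\ge0$. By reflection it suffices to treat $x>0$, and by scaling $y_2$ we may assume that $\phi(0)=-1/d$. Choose $0\le\zeta\in C_c^\infty((\frac12,2))$ with $\sum_k\zeta(2^kx)=1$ for $x>0$. The density is dominated by a multiple of $\sum_{k\ge k_0}\zeta(2^kx)$, where $k_0$ is as large as we wish. Define
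\begin{gather*}
\Gamma_{k,t}(x)=t^\theta x^d\phi(2^{-k}t^{-a_1}x),\\
M_{j,k}f(y)=\sup_{t\in E}\Bigl|\int P_jf\bigl(y_1-x,\;y_2-\Gamma_{k,t}(x)-c2^{dk}t^{a_2}\bigr)\zeta(x)\,dx\Bigr| .
\end{gather*}
Rescale the $k$-th piece by $(2^{-k},2^{-dk})$. We see that $M_E$ is bounded from $L^p$ to $L^q$ provided that
\begin{equation}\label{sum}
\sum_{k\ge k_0}\sum_{j\ge0}\mathcal A_{j,k}(p,q)<\infty,\qquad
\mathcal A_{j,k}(p,q):=2^{-k+(d+1)k(\frac1p-\frac1q)}\|M_{j,k}\|_{p\to q}.
\end{equation}
In what follows we write
\[
\lambda=2^j,\qquad v=2^{-(l-d)k},\qquad \delta=\min\bigl\{1,\ \lambda^{-1}(v+|c|2^{dk})^{-1}\bigr\}.
\]
Here $v$ is the speed at which the rescaled arc changes its shape, and $|c|2^{dk}$ is the speed at which it is translated.

\begin{lemma}\label{discrete}
The following estimates hold uniformly in $j\ge0$ and $k\ge k_0$.

\textbf{(I)} For $1\le p\le q<\infty$,
\[
\|M_{j,k}\|_{p\to q}^q\lesssim N(E,\delta)\,\lambda^{-\min\{2-r,\;q+1-2r\}} .
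\]

\textbf{(II)} Let $s,p,q$ be as in Proposition \ref{key}, and let $K\ge1$. If $N(E\cap I,\delta)\le K(\lambda v|I|)^s$ whenever $\lambda v|I|\ge1$, then
\[
\|M_{j,k}\|_{p\to q}^q\lesssim K\lambda^{r-2}.
\]
\end{lemma}

\begin{proof}
Let $k\to\infty$. Uniformly for $t\in[1,3]$, and with all derivatives on compact subsets of $\{x>0\}$, we have
\[
\Gamma_{k,t}(x)\to-t^\theta x^d/d,\qquad v^{-1}\partial_t\Gamma_{k,t}(x)\to Q(t,0)x^l .
\]
Fix a compact interval $J\subset(0,\infty)$ whose interior contains $t^\theta x^{d-1}$ for all $t\in[1,3]$ and $x\in[\frac12,2]$. For $\omega$ near $J$, let $x_{k,t}(\omega)$ be the solution of $\omega+\Gamma_{k,t}'(x)=0$ that tends to $(t^{-\theta}\omega)^{1/(d-1)}$. Set
\[
H_{k,t}(\omega)=-\omega\, x_{k,t}(\omega)-\Gamma_{k,t}(x_{k,t}(\omega)).
\]
Then $H_{k,t}'=-x_{k,t}$ and $\partial_tH_{k,t}=-(\partial_t\Gamma_{k,t})(x_{k,t})$. Hence $v^{-1}\partial_tH_{k,t}$ tends to a nonvanishing function of $t$ times $\omega^{l/(d-1)}$. Since $l/(d-1)>1$, for $k\ge k_0$ and $\omega$ near $J$ we obtain
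\begin{equation}\label{phase}
|H_{k,t}''|\sim1,\quad |\partial_tH_{k,t}''|\sim v,\quad |H_{k,t}^{(i)}|\lesssim_i1,\quad |\partial_tH_{k,t}^{(i)}|\lesssim_i v\quad(i\ge0).
\end{equation}

By stationary phase, the multiplier of the average in $M_{j,k}$ equals
\begin{equation}\label{mult}
e^{-ic2^{dk}t^{a_2}\xi_2}\Bigl(\lambda^{-1/2}e^{i\xi_2H_{k,t}(\xi_1/\xi_2)}b_t(\xi/\lambda)+e_t(\xi/\lambda)\Bigr).
\end{equation}
Here $b_t$ is supported where $|\xi|\sim1$ and $\xi_1/\xi_2\in J$, and $e_t$ is supported where $|\xi|\lesssim1$. In $C^{10}$, the functions $b_t,\partial_tb_t$ are $O(1)$, and $e_t,\partial_te_t$ are $O_N(\lambda^{-N})$ for every $N$. For $j=0$ we take $b_t=0$.

Let $t_n$ be those points of $1+\delta\mathbb N_0$ for which $[t_n,t_n+\delta)$ meets $E$. For any function $F(t)$ of class $C^1$,
\[
\sup_{t\in E}|F(t)|\le\Bigl(\sum_n|F(t_n)|^q\Bigr)^{1/q}+\int_0^1\Bigl(\sum_n|\delta F'(t_n+u\delta)|^q\Bigr)^{1/q}du .
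\]
By \eqref{phase} and the choice of $\delta$, applying $\delta\partial_t$ to \eqref{mult} gives a multiplier of the same form, with the same $C^{10}$ bounds on the amplitudes. So it suffices to bound the sum over $n$ of the $q$-th powers of the $L^q$ norms at the times $t_n+u\delta$, uniformly in $u$. The first factor in \eqref{mult} is a translation and does not change these norms.

The terms $e_t$ contribute $O_N(N(E,\delta)\lambda^{-N})\|f\|_p^q$. This is acceptable in (I). It is also acceptable in (II), where the hypothesis gives $N(E,\delta)\le K\lambda$.

For the main terms we use a fixed finite partition of unity, fixed linear changes of variables, and a dilation by $\lambda$. By \eqref{phase}, this produces boundedly many admissible families at scale $R=\lambda$, with $\tau_n=\lambda v(t_n+u\delta)$. The dilation and the factor $\lambda^{-1/2}$ multiply the $q$-th power of the norm by $\lambda^{2r-2-q/2}$. Now (I) follows from \eqref{fixed}. In (II) the families are $(s,CK)$-sparse, because $\delta\le(\lambda v)^{-1}$, and Proposition \ref{key} applies.
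\end{proof}

\section{Boundedness: Proofs of Theorem \ref{main} (i) and Theorem \ref{wave}}

Let $\Omega$ be the open set of points $(1/p,1/q)$ with $1<p<q<\infty$ that satisfy \eqref{c1}--\eqref{c3}. We deduce Theorem \ref{main} (i) from two lemmas.

\begin{lemma}\label{lemA}
For each $(1/p,1/q)\in\Omega$ there is $\epsilon_0>0$ such that $\mathcal A_{j,k}(p,q)\lesssim_\epsilon2^{\epsilon j-\epsilon_0k}$ for all $\epsilon>0$.
\end{lemma}

\begin{lemma}\label{lemB}
There is a constant $C$ such that $\mathcal A_{j,k}(\frac{25}9,5)\lesssim2^{Ck-j/25}$.
\end{lemma}

Fix a point of $\Omega$ and interpolate between the two lemmas, giving the second a small weight $\vartheta>0$. If $\vartheta$ is small, and $\epsilon$ is small in terms of $\vartheta$, the result decays geometrically in both $j$ and $k$. So \eqref{sum} holds at points arbitrarily close to the given one. Thus $\Omega$ lies in the closure of the type set. The type set is convex and $\Omega$ is open, so $\Omega$ lies in the type set itself.

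Condition \eqref{c1} excludes $p=1$, so only the case $p=q$ remains. Then $(1/p,1/\tilde q)\in\Omega$ for some $\tilde q>p$. The curves lie in a fixed bounded set, so for each unit square $S$,
\[
\|M_Ef\|_{L^p(S)}\le\|M_Ef\|_{L^{\tilde q}(S)}\lesssim\|f\|_{L^p(CS)} .
\]
Summing the $p$-th powers over a lattice of squares completes the proof.

\subsection{Proof of Lemma \ref{lemA}}
Put $\kappa=(q-(d+1)(r-1))/d$. Then $\kappa>0$ by \eqref{c2}, and
\begin{equation}\label{kappa}
\mathcal A_{j,k}(p,q)^q=2^{-dk\kappa}\|M_{j,k}\|_{p\to q}^q,\qquad \kappa=\frac{q-r-d+1}{d}+2-r .
\end{equation}
Since $\nu(\alpha)\ge\alpha$, \eqref{c3} gives $r<2$. Note also that $\delta^{-1}=\max\{1,\lambda v\}\le\lambda$ if $c=0$, while $\delta^{-1}\sim\lambda2^{dk}$ if $c\neq0$.

\emph{The case $\alpha\le0$.} Here \eqref{c3} reads $\beta<\alpha+2-r$, so $\beta<2-r$. Together with \eqref{c1} and Lemma \ref{discrete} (I), this gives
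\[
\|M_{j,k}\|_{p\to q}^q\lesssim_\epsilon\delta^{-\beta-\epsilon}\lambda^{-\beta}.
\]
If $c=0$, this is at most $\lambda^\epsilon$, and we are done because $\kappa>0$. If $c\ne0$, it is $\lesssim\lambda^\epsilon2^{dk(\beta+\epsilon)}$. In that case $\alpha=(q-r-d+1)/d$, so $\kappa=\alpha+2-r>\beta$, and we are done again.

\emph{The case $\alpha>0$.} By continuity there is $\alpha'\in(0,\alpha)$ with $\nu(\alpha')<\alpha'+2-r$. Set
\[
s=\min\{\alpha',\,r-1\}\in(0,1).
\]
Since $\nu(r-1)\le1$, in either case we have
\begin{equation}\label{choice}
\nu(s)\le s+2-r .
\end{equation}
Moreover $r\ge1+s$ and $s<\alpha\le(q-r-1)/2$, so \eqref{range} holds. By \eqref{count} and \eqref{choice},
\[
N(E\cap I,\delta)\lesssim_\epsilon\delta^{-(s+2-r+\epsilon)}|I|^s,\qquad |I|\ge\delta .
\]

If $c=0$, Lemma \ref{discrete} (II) applies with $K\sim\max\{1,\lambda v\}^{2-r+\epsilon}$. Hence $\|M_{j,k}\|_{p\to q}^q\lesssim\lambda^\epsilon$, which suffices.

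If $c\ne0$, it applies with $K\sim(\lambda2^{dk})^{s+2-r+\epsilon}(\lambda v)^{-s}$. Now $l\alpha=q-r-d+1$, so $d\kappa=l\alpha+d(2-r)$ by \eqref{kappa}. Therefore
\[
\mathcal A_{j,k}(p,q)^q\lesssim2^{-dk\kappa}K\lambda^{r-2}\sim\lambda^\epsilon\,2^{-k(l(\alpha-s)-d\epsilon)} .
\]
Since $s<\alpha$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lemB}}
For $p=\frac{25}9$ and $q=5$ we have $r=\frac95$, so \eqref{range} holds with $s=1$. If $|I|\ge\delta$, then $N(E\cap I,\delta)\lesssim|I|/\delta$. Also $(\lambda v\delta)^{-1}\lesssim2^{lk}$. Lemma \ref{discrete} (II) therefore gives $\|M_{j,k}\|_{p\to q}^5\lesssim2^{lk}\lambda^{-1/5}$. \qed

\subsection{Proof of Theorem \ref{wave}}
Put $b=(q-r-1)/2$. The hypotheses say that $b>0$ and $r\ge1+b$. If $b>1$ take $s=1$. Otherwise take $s\in(0,b)$ close to $b$. Then \eqref{range} holds, and $\nu(s)-s\le\nu(b)-b+\epsilon$.

After a partition into sectors, rotations and a dilation by $2^j$, the operators $e^{it\sqrt{-\Delta}}P_j$, $t\in E_j$, give admissible families at scale $2^j$. Their phases are constant multiples of $2^jt\sqrt{1+\omega^2}$, and $\tau=2^jt$. By \eqref{count} they are $(s,K)$-sparse with $K\lesssim2^{j(\nu(s)-s+\epsilon)}$. Proposition \ref{key} bounds the sum in the theorem by
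\[
CK2^{j(q/2+r-2)}\|f\|_p^q .
\]
Since $q/2+r-2-b=\frac32(r-1)$, the theorem follows. \qed

\section{Sparse sets of times: Proof of Proposition \ref{key}}\label{seckey}

Fix an admissible family and an integer $D\ge2$. Let $J_1,J_2,J_3\subset[-1,1]$ be closed intervals at mutual distance at least $1/D$. Let $T_n^i$ be the operator obtained by multiplying $b_n$ by a smooth function of $\omega=\xi_1/\xi_2$, of $C^{10}$ norm $O_D(1)$, such that the new amplitude is supported in $J_i\times[\frac12,2]$. Define
\[
\mathcal Bf(x,n)=\min_{1\le i\le3}|T_n^if(x)| .
\]
Sets of pairs $(x,n)$ are measured by Lebesgue measure in $x$ and counting measure in $n$. In the first three subsections, constants may depend on $D$.

\subsection{Intersections of arcs}
For $\tau_n\neq\tau_{n'}$, let $\mathfrak m^i_{n,n'}$ be the function $\mathfrak m$ of Lemma \ref{kernel} for $h=h_n-h_{n'}$ and $J=J_i$. Put
\[
w^i_{n,n'}=(1+|\mathfrak m^i_{n,n'}|)^{-4},
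\]
and put $w^i_{n,n'}=0$ if $\tau_n=\tau_{n'}$. By \eqref{A2} and Lemma \ref{kernel}, the kernel $\mathcal K^i_{n,n'}$ of $T_n^i(T_{n'}^i)^*$ satisfies
\begin{equation}\label{TT}
|\mathcal K^i_{n,n'}|\lesssim|\tau_n-\tau_{n'}|^{-1/2}w^i_{n,n'}\qquad\text{if }|\tau_n-\tau_{n'}|\ge1 .
\end{equation}

\begin{lemma}\label{arcs}
Let $y^1,y^2,y^3\in\R^2$ and let $n_1,n_2,n_3$ be indices. For each $n$,
\begin{equation}\label{two}
\int w^1_{n,n_1}(x-y^1)\,w^2_{n,n_2}(x-y^2)\,dx\lesssim1 .
\end{equation}
If the family is $(1,2)$-sparse, then also
\begin{equation}\label{three}
\sum_n\int\prod_{i=1}^3w^i_{n,n_i}(x-y^i)\,dx\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $i$ run over $\{1,2\}$ for \eqref{two}, and over $\{1,2,3\}$ for \eqref{three}. By splitting the indices $n$ into at most eight classes, we may assume that $h_n''-h_{n_i}''$ has a prescribed sign for each $i$. For $L\ge1$ let
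\[
Z_L=\{(x,n):\ |\mathfrak m^i_{n,n_i}(x-y^i)|\le L\text{ for all }i\}.
\]
Take $(x,n),(x',n')\in Z_L$ and put
\[
F(\omega)=(x_1'-x_1)\omega+(x_2'-x_2)+h_{n'}(\omega)-h_n(\omega).
\]
The numbers $\mathfrak m^i_{n',n_i}(x'-y^i)$ and $\mathfrak m^i_{n,n_i}(x-y^i)$ are both minima, or both maxima, over $J_i$ of two functions whose difference is $F$. Their difference therefore lies between $\min_{J_i}F$ and $\max_{J_i}F$. By the intermediate value theorem there is $\omega_i\in J_i$ with $|F(\omega_i)|\le2L$.

If $n=n'$, then $F$ is affine and is $O(L)$ at two separated points, so $|x-x'|\lesssim L$. Hence every slice of $Z_L$ with $n$ fixed has area $O(L^2)$.

With three points $\omega_i$, the second divided difference of $F$ is $O(L)$. So $|F''(\omega)|\lesssim L$ for some $\omega$, and \eqref{A2} gives $|\tau_n-\tau_{n'}|\lesssim L$. By sparseness, only $O(L)$ slices are nonempty, and $|Z_L|\lesssim L^3$.

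In both cases the integrand is at most $1$ everywhere and at most $L^{-4}$ outside $Z_L$. Summing over dyadic $L$ proves the lemma.
\end{proof}

\subsection{A level set estimate}

\begin{lemma}\label{broad}
Suppose that the family is $(s,K)$-sparse and that $r\ge1+\min\{s,\frac45\}$. Then for all $\sigma>0$,
\[
|\{(x,n):\mathcal Bf(x,n)>\sigma\}|\lesssim K\bigl(\sigma^{-1}\|f\|_2\bigr)^{2r}.
\]
\end{lemma}

\begin{proof}
Number the indices so that $\tau_n$ is nondecreasing, and split them into residue classes modulo $\lceil K\rceil$. Each class has at most $|I|^s+1$ points in an interval $I$ with $|I|\ge1$. So we may assume that the family is $(s,2)$-sparse. We may also assume that $\sigma=1$.

Let $X=\{\mathcal Bf>1\}$, with slices $X_n\subset\R^2$, and put
\[
W=|X|,\qquad B=\|f\|_2^2 .
\]
Then $W<\infty$, since the family is finite. We may suppose that $W>0$. Then $B\gtrsim1$, because $\|T_n^if\|_\infty\lesssim\|f\|_2$. It therefore suffices to prove that $W\lesssim B^{1+s}$ when $s<1$, and that $W\lesssim B^{9/5}$ for every $s\le1$.

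For a parameter $\rho\ge1$ define
\[
\Theta_i(x,n)=\sum_{n':\,|\tau_n-\tau_{n'}|>\rho}|\tau_n-\tau_{n'}|^{-1/2}\int_{X_{n'}}w^i_{n,n'}(x-y)\,dy ,
\]
and let $\Theta=\min_i\Theta_i$. Partition $X$ into sets $X^1,X^2,X^3$ such that $\Theta_i=\Theta$ on $X^i$. Fix $i$ with $|X^i|\ge W/3$. Let $g_n=T_n^if/|T_n^if|$ on the slice $X^i_n$, and let $g_n=0$ elsewhere. Since $|T_n^if|>1$ on $X_n$,
\[
\frac{W^2}9\le\Bigl|\sum_n\langle T_n^if,g_n\rangle\Bigr|^2\le B\sum_{n,n'}\bigl|\langle T_n^i(T_{n'}^i)^*g_{n'},g_n\rangle\bigr| .
\]
For each $n$ there are $O(\rho^s)$ indices $n'$ with $|\tau_n-\tau_{n'}|\le\rho$. By $L^2$ boundedness, these pairs contribute $O(\rho^sW)$ to the double sum. By \eqref{TT}, the other pairs contribute at most a multiple of $\int_{X^i}\Theta_i\le\int_X\Theta$. Thus
\begin{equation}\label{basic}
W^2\lesssim B\Bigl(\rho^sW+\int_X\Theta\Bigr).
\end{equation}

Suppose first that $s<1$. We use $\Theta\le(\Theta_1\Theta_2)^{1/2}$, the Cauchy--Schwarz inequality and \eqref{two} to get
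\begin{align*}
\int_{X_n}\Theta(x,n)\,dx&\le|X_n|^{1/2}\Bigl(\int\Theta_1(x,n)\Theta_2(x,n)\,dx\Bigr)^{1/2}\\
&\lesssim|X_n|^{1/2}\sum_{n':\,|\tau_n-\tau_{n'}|>\rho}|\tau_n-\tau_{n'}|^{-1/2}|X_{n'}| .
\end{align*}
For fixed $n'$, sparseness and $s<1$ give
\[
\sum_{n:\,|\tau_n-\tau_{n'}|>\rho}\frac{|X_n|^{1/2}}{|\tau_n-\tau_{n'}|^{1/2}}
\le W^{1/2}\Bigl(\sum_{n:\,|\tau_n-\tau_{n'}|>\rho}\frac1{|\tau_n-\tau_{n'}|}\Bigr)^{1/2}\lesssim W^{1/2}\rho^{(s-1)/2}.
\]
Hence $\int_X\Theta\lesssim\rho^{(s-1)/2}W^{3/2}$, and \eqref{basic} yields
\[
W\lesssim B\rho^s+B^2\rho^{s-1}.
\]
The choice $\rho\sim B$ gives $W\lesssim B^{1+s}$.

For any $s\le1$ the family is $(1,2)$-sparse. By H\"older's inequality and \eqref{three},
\[
\int_X\Theta\le W^{2/3}\Bigl(\sum_n\int\Theta_1\Theta_2\Theta_3\,dx\Bigr)^{1/3}\lesssim\rho^{-1/2}W^{5/3}.
\]
Now \eqref{basic} yields $W\lesssim B\rho+B^3\rho^{-3/2}$. The choice $\rho\sim B^{4/5}$ gives $W\lesssim B^{9/5}$.
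\end{proof}

\subsection{From $L^2$ to $L^p$}
Let $p>2$ and $q=pr$, with $r$ as in Lemma \ref{broad}. We claim that
\begin{equation}\label{broadp}
\sum_n\|\mathcal Bf(\cdot,n)\|_q^q\lesssim KR^{q/2-r}\|f\|_p^q .
\end{equation}
By Lemma \ref{kernel} there is $C_1$ with $\|T_n^i\|_{\infty\to\infty}\le C_1R^{1/2}/2$. Let $f^\sigma$ be the restriction of $f$ to the set where $C_1R^{1/2}|f|>\sigma$. Then $|T_n^i(f-f^\sigma)|\le\sigma/2$ for all $i$ and $n$, so
\[
\{\mathcal Bf>\sigma\}\subset\{\mathcal Bf^\sigma>\sigma/2\}.
\]
By Lemma \ref{broad} and Minkowski's integral inequality, the left side of \eqref{broadp} is at most a multiple of
\[
K\int_0^\infty\sigma^{q-2r-1}\|f^\sigma\|_2^{2r}\,d\sigma
\le K\biggl(\int|f(x)|^2\Bigl(\int_0^{C_1R^{1/2}|f(x)|}\sigma^{q-2r-1}d\sigma\Bigr)^{1/r}dx\biggr)^r .
\]
Since $q-2r=r(p-2)>0$, this proves \eqref{broadp}.

\subsection{Induction on scales}
Assume \eqref{range}, and suppose first that $p>2$. Let $\mathfrak C(R)$ be the best constant in
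\[
\sum_n\|T_nf\|_q^q\le\mathfrak C(R)\,KR^{q/2-r}\|f\|_p^q
\]
for all $K\ge1$ and all $(s,K)$-sparse admissible families at scale $R$. From now on we display the dependence of constants on $D$.

By \eqref{A1} and \eqref{A2}, $|\tau_n-\tau_{n'}|\le2C_0^2R$. So for $R\le D^2$ a family has $O_D(K)$ members, and \eqref{fixed} gives $\mathfrak C(R)\le C_D$.

Let $R>D^2$. Choose a smooth $\chi$ supported in $[-1,1]$ with $\sum_{\mu\in\mathbb Z}\chi(\cdot-\mu)=1$. Write $T_n=\sum_{|\mu|\le D}T_{n,\mu}$, where $T_{n,\mu}$ has amplitude $\chi(D\omega-\mu)b_n$. Let $\mathcal B^*f(x,n)$ be the maximum of $\min_i|T_{n,\mu_i}f(x)|$ over all triples $\mu_1,\mu_2,\mu_3$ that are pairwise at distance at least $3$.

Any seven distinct integers contain such a triple. So at most six indices $\mu$ satisfy $|T_{n,\mu}f(x)|>\mathcal B^*f(x,n)$, and
\[
|T_nf(x)|\le6\max_\mu|T_{n,\mu}f(x)|+(2D+1)\,\mathcal B^*f(x,n).
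\]
Applying \eqref{broadp} to each triple, we obtain
\begin{equation}\label{BG}
\sum_n\|T_nf\|_q^q\le C\sum_\mu\sum_n\|T_{n,\mu}f\|_q^q+C_DKR^{q/2-r}\|f\|_p^q .
\end{equation}

For each $\mu$, make the linear change of variables
\[
\xi=\mathcal L_\mu\xi':=\bigl((\mu\xi_2'+\xi_1')/D,\ \xi_2'\bigr),\qquad\det\mathcal L_\mu=D^{-1}.
\]
The new phases are $h_n((\mu+\omega')/D)$, and they are defined for $|\omega'|\le2$. The new amplitudes are $\chi(\omega')b_n((\mu+\omega')/D,\xi_2')$, and they are bounded in $C^{10}$ independently of $D$. Up to a constant factor we thus obtain an admissible family at scale $R/D^2$, with the same $C_0$ and with times $\tau_n/D^2$. This family is $(s,KD^{2s})$-sparse.

Fix a function in $C_c^\infty(\{\xi_2'>0\})$ that equals $1$ where $|\xi_1'|\le\xi_2'$ and $\frac12\le\xi_2'\le2$. Let $\hat f_\mu$ be the product of $\hat f$ with this function composed with $\mathcal L_\mu^{-1}$. Then $T_{n,\mu}f=T_{n,\mu}f_\mu$. These multipliers have bounded overlap, and their kernels are uniformly integrable. Interpolation between $p=2$ and $p=\infty$ gives
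\[
\sum_\mu\|f_\mu\|_p^q\le\Bigl(\sum_\mu\|f_\mu\|_p^p\Bigr)^{q/p}\le C\|f\|_p^q .
\]
The change of variables multiplies the $q$-th power of an $L^p\to L^q$ norm by $D^{1-r}$. Hence
\[
\sum_\mu\sum_n\|T_{n,\mu}f\|_q^q\le CD^{1-r}\,\mathfrak C(R/D^2)\,KD^{2s}(R/D^2)^{q/2-r}\|f\|_p^q .
\]
Inserting this in \eqref{BG}, we arrive at
\[
\mathfrak C(R)\le CD^{-(q-r-1-2s)}\,\mathfrak C(R/D^2)+C_D .
\]
By \eqref{range} we can fix $D$ so that the coefficient is at most $\frac12$. Iteration then gives $\sup_R\mathfrak C(R)<\infty$.

Finally let $1<p\le2$. The first condition in \eqref{range} says that $q/p'>1+2s$. For $p_0>2$ define $q_0$ by $q_0/p_0'=q/p'$. As $p_0\to2$ we have $q_0/p_0\to q/p'$, so $(p_0,q_0)$ satisfies \eqref{range} when $p_0$ is close to $2$.

The map $f\mapsto(T_nf)_n$ therefore has norm $O(K^{1/q_0}R^{1/2-1/p_0})$ from $L^{p_0}$ to $\ell^{q_0}(L^{q_0})$. It has norm $O(R^{-1/2})$ from $L^1$ to $\ell^\infty(L^\infty)$. The point $(1/p,1/q)$ lies on the segment joining $(1/p_0,1/q_0)$ to $(1,0)$, and interpolation finishes the proof. \qed

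\section{Counterexamples: Proof of Theorem \ref{main} (ii)}

The test functions are of the kind used in \cite{AHRS,RS,LW}. Assume that $M_E$ is bounded from $L^p$ to $L^q$. Since $\eta(0)>0$, there is a small $x_*>0$ such that
\[
M_Ef(y)\gtrsim\sup_{t\in E}\int_{-x_*}^{x_*}f(y_1-x,\,y_2-\Gamma_t(x))\,dx,\qquad f\ge0 .
\]
By \eqref{dt} we may also assume that $\partial_t\Gamma_t(x)\neq0$ for $0<x\le x_*$ and $1\le t\le2$. Indicator functions of bounded open sets are allowed as test functions, by monotone approximation. In this section $\delta$ denotes an arbitrary small number.

Let $f$ be the indicator of the disc of radius $\delta$ about the origin. Then $M_Ef(y)\gtrsim\delta$ whenever $x_*/4\le y_1\le x_*/2$ and $|y_2-\Gamma_t(y_1)|\le\delta/2$ for some $t\in E$. These points form a set of measure $\gtrsim\delta N(E,\delta)$. Hence $\delta^{q+1}N(E,\delta)\lesssim\delta^{2r}$, which gives $\beta\le q+1-2r$.

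Next let $f$ be the indicator of $(-C\delta,C\delta)\times(-C\delta^d,C\delta^d)$, and fix $t\in E$. Then $M_Ef\gtrsim\delta$ on a $\delta\times\delta^d$ rectangle centred at $(0,ct^{a_2})$. Hence $\delta^{q+d+1}\lesssim\delta^{(d+1)r}$, which gives $(d+1)(r-1)\le q$.

For the third condition we use the following lemma.

\begin{lemma}\label{lower}
Let $2\le d'\le l'$. Suppose that, after a fixed shear $(y_1,y_2)\mapsto(y_1,y_2-\omega_0y_1)$, the graph of $\Gamma_t$ over $[-x_*,x_*]$ contains an arc
\[
\{P(t)+(w,G_t(w)):\ |w|\le w_0\},
\]
where $0<w_0\le1$ is fixed. Suppose also that for $t,t'\in[1,2]$,
\begin{gather*}
|P_2(t)-P_2(t')|\gtrsim|t-t'|,\qquad |G_t'(w)|\lesssim|w|^{d'-1},\\
|G_t(w)-G_{t'}(w)|\lesssim|t-t'|\,|w|^{l'} .
\end{gather*}
Then $\nu(b)\le b+2-r$ for $b=(q-r-d'+1)/l'$.
\end{lemma}

\begin{proof}
We work in the sheared coordinates. Let $I$ be an interval with $\delta\le|I|\le1$, and let $t_0\in E\cap I$. Put $\sigma=\frac{w_0}2(\delta/|I|)^{1/l'}$, and note that $\delta\lesssim\sigma^{d'}$. Let $f$ be the indicator of
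\[
\{z:\ |z_1|<2\sigma,\ |z_2+G_{t_0}(-z_1)|<C\delta\}.
\]
Then $\|f\|_p^p\sim\sigma\delta$.

Let $t\in E\cap I$, and let $y=P(t)+u$ with
\[
|u_1|<\min\{\sigma,\delta\sigma^{1-d'}\}\sim\delta\sigma^{1-d'},\qquad |u_2|<\delta .
\]
For $|w|\le\sigma$ we have
\[
|u_2-G_t(w)+G_{t_0}(w-u_1)|\lesssim\delta+|I|\sigma^{l'}+|u_1|\sigma^{d'-1}\lesssim\delta .
\]
If $C$ is large, it follows that $f(u_1-w,u_2-G_t(w))=1$ for all these $w$. So $M_Ef(y)\gtrsim\sigma$.

By the hypothesis on $P_2$, the points $y$ obtained from all $t\in E\cap I$ form a set of measure $\gtrsim\delta^2\sigma^{1-d'}N(E\cap I,\delta)$. Therefore
\[
\sigma^{q+1-d'}\delta^2N(E\cap I,\delta)\lesssim(\sigma\delta)^r .
\]
This says that $|I|^{-b}N(E\cap I,\delta)\lesssim\delta^{-(b+2-r)}$, and the lemma follows from the definition of $\nu$.
\end{proof}

If $c\ne0$, take $\omega_0=0$, $P(t)=(0,ct^{a_2})$ and $G_t=\Gamma_t-ct^{a_2}$. By \eqref{dt}, the lemma applies with $d'=d$, and with both $l'=d$ and $l'=l$. One of these two choices gives $b=\alpha$.

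If $c=0$, fix a small slope $\omega_0\neq0$ with the sign of $\phi(0)$. The equation $\Gamma_t'(x_t)=\omega_0$ then has a solution $x_t\in(0,x_*/2)$ depending smoothly on $t\in[1,2]$. Take
\[
P(t)=\bigl(x_t,\ \Gamma_t(x_t)-\omega_0x_t\bigr),\qquad G_t(w)=\Gamma_t(x_t+w)-\Gamma_t(x_t)-\omega_0w .
\]
Then $P_2'(t)=(\partial_t\Gamma_t)(x_t)\neq0$, and $G_t(0)=G_t'(0)=0$ for all $t$. So the lemma applies with $d'=l'=2$, which again gives $b=\alpha$.

In both cases $\nu(\alpha)\le\alpha+2-r$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
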